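# Efficient multivariate tapering at arbitrary locations, and the sharp limits of classical tapers

Claude

*Autonomous unpublished manuscript*

**Abstract:** Tapering makes the Gaussian likelihood computable by setting most covariances to zero. We determine how many entries must be kept for the estimator to be as accurate as maximum likelihood. We treat multivariate fields with power-law spectra and components of possibly different smoothness. Under infill sampling we find the exact taper ranges at which the one-taper and two-taper estimators become efficient. We also show that, whatever the taper and the locations, both need more than $\sqrt n$ nonzero entries per row. This barrier disappears when local polynomial contrasts are tapered in place of the data. For every set of $n$ locations in $\mathbb R^d$, we construct a block-diagonal likelihood of expected cost $O(nm^2)$ that loses a fraction $O(m^{-1/d}\log m)$ of the information on the variance. For identifiable models of known smoothness, its maximizer is efficient when $m\to\infty$ at any rate. For the multivariate Matérn model with unknown smoothness parameters, a power of $\log n$ suffices. The information bound requires no condition on the domain, the spacing of the locations or the smallest eigenvalue.

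## 1 Introduction

Evaluating the likelihood of $n$ correlated Gaussian observations takes of the order of $n^3$ operations. Tapering multiplies the covariance matrix entrywise by a sparse correlation matrix (Furrer et al., 2006). Kaufman et al. (2008) turned this into two estimators. The one-taper estimator tapers only the model covariance, and the two-taper estimator also tapers the empirical covariance. The question for a user is how sparse the matrix can be made before accuracy is lost.

Under infill sampling, the available answers are sufficient conditions for one parameter of a univariate Matérn field. Kaufman et al. (2008) prove consistency for a fixed taper, subject to an eigenvalue condition in the two-taper case. Du et al. (2009) prove efficiency of the one-taper estimator on the line. Wang and Loh (2011) treat $d\le3$ and let the taper range shrink. To our knowledge, neither the necessary range nor the efficiency of the two-taper estimator has been determined. Stein (2013) found numerically that independent blocks often outperform smooth tapers.

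Furrer et al. (2016) point out the difficulty of a multivariate infill theory and work with an increasing domain, as do Shaby and Ruppert (2012) in the univariate case. They assume collocated data, a minimal distance between locations and a lower bound on the eigenvalues. They then show that the one-taper estimator is consistent however slowly the range grows. Efficiency is not addressed. Bachoc et al. (2022) later obtained multivariate infill results for prediction.

For other sparse likelihoods, the closest result we know is due to Kang et al. (2024), building on Schäfer et al. (2021). They show that Vecchia's approximation with $\log^d n$ neighbours matches maximum likelihood. They require quasi-uniform locations, a reciprocal polynomial spectral density and a field conditioned to vanish outside the domain, and they leave the stationary case as a conjecture. Keshavarz et al. (2019) combine local filtering with blocks to obtain $\sqrt n$-consistency on irregular lattices. Bachoc and Lagnoux (2020) show that local likelihoods can converge more slowly than this. For the exact likelihood with unknown smoothness on regular grids, see Simas and Wallin (2026).

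We make three contributions.

(i) We prove that tapering local contrasts is fully efficient at essentially linear cost. The underlying bound holds for all sets of locations. Thus the absence of a rate condition, found by Furrer et al. (2016) for consistency, extends to efficiency, and to infill and clustered sampling.

(ii) We give a multivariate infill theory for both classical estimators, with all leading spectral parameters estimated jointly.

(iii) We show that the ranges required in (ii) are exact, and that no choice of taper lets either classical estimator be efficient with $O(\sqrt n)$ entries per row.

Filtering out polynomials is an established device (Stein et al., 2012; Harbrecht and Multerer, 2022), and so is approximating a restricted likelihood (Stein et al., 2004). The new element in (i) is the efficiency theorem. Its proof borrows randomly shifted quadtrees from computational geometry (Arora, 1998; Har-Peled, 2011) and Whitney-type gluing from Sobolev extension theory (Fefferman et al., 2014).

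Section 2 defines the model and the estimators, and Section 3 states the theorems. Section 4 treats the Matérn model and Section 5 concludes. All proofs are in the appendix.

## 2 Notation and setting

For vectors, $|x|$ is the maximum norm, $\|x\|$ is the Euclidean norm and $\langle x\rangle=(1+\|x\|^2)^{1/2}$. Distances to sites and cubes are taken in the maximum norm. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the spectral, Frobenius and trace norms, $\circ$ is the entrywise product and $\preceq$ is the Loewner order. We write $A\asymp B$ when $cB\preceq A\preceq CB$. The constants $c,C>0$ never depend on $n$, the sites, the parameter or the degree of tapering. For positive definite matrices, let
$$\Delta(A,B)=\sum_i\min\{1,\log^2\lambda_i(B^{-1}A)\}.$$

Let $Z=(Z_1,\dots,Z_p)$ be a centred stationary Gaussian field on $\mathbb R^d$ with spectral density matrix $F_\theta$. We observe $z_i=Z_{k_i}(x_i)$ for $i=1,\dots,n$. The pairs $(k_i,x_i)$ are distinct and may change with $n$. Collocation is not required.

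The parameter $\theta=(\beta,\eta)$ ranges over a product $\Theta$ of two compact convex sets. The true value is $\theta_0=(\beta_0,\eta_0)$, with $\beta_0$ an interior point. The part $\eta$, which may be absent, collects parameters that cannot be estimated consistently under infill sampling, such as Matérn ranges. We write $\Sigma_\theta$ for the covariance matrix of $z$, and put $\Sigma_\beta=\Sigma_{(\beta,\eta_0)}$ and $\Sigma_0=\Sigma_{\theta_0}$.

**Condition 1.** There are exponents $s_k=\nu_k(\beta)+d/2$, with $0<\nu_-\le\nu_k(\beta)\le\nu$, such that:

(a) $F_\theta(\omega)\asymp\operatorname{diag}(\langle\omega\rangle^{-2s_k})$.

(b) $\pm\partial_\omega^\alpha F_\theta\preceq C_\alpha\langle\omega\rangle^{-|\alpha|}F_\theta$ for all multi-indices $\alpha$.

(c) If $\eta$ is present, the sites lie in a fixed bounded set, and $\pm(F_{\beta,\eta}-F_{\beta,\eta'})\preceq C\langle\omega\rangle^{-b}F_{\beta,\eta}$ for some $b>d/2$.

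**Condition 2.** The matrix $\Sigma_\theta$ is three times continuously differentiable in $\theta$. There is $\Lambda=\Lambda_n\ge2$, with $\Lambda=n^{o(1)}$, such that for all $\theta$ and $1\le|\alpha|\le3$,
$$\pm\partial^\alpha_\theta\Sigma_\theta\preceq\Lambda\Sigma_\theta\qquad\text{and}\qquad\Delta(\Sigma_\beta,\Sigma_0)\ge n\|\beta-\beta_0\|^2/\Lambda .$$

Condition 2 expresses regularity and identifiability of the untapered model only. When $\beta$ is a multiplicative constant, its second inequality holds with bounded $\Lambda$ for every design. Section 4 verifies the condition for the multivariate Matérn model.

Each estimator is a global minimizer over $\Theta$ of
$$L(\theta)=\log\det K_\theta+\operatorname{tr}(K_\theta^{-1}S),$$
with the following choices.

| Estimator | $K_\theta$ | $S$ |
|---|---|---|
| maximum likelihood | $\Sigma_\theta$ | $zz^\top$ |
| one-taper | $\Sigma_\theta\circ T$ | $zz^\top$ |
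| two-taper | $\Sigma_\theta\circ T$ | $(zz^\top)\circ T$ |
| contrast taper | $(W\Sigma_\theta W^\top)\circ T_{\rm b}$ | $(Wzz^\top W^\top)\circ T_{\rm b}$ |

Here $T$ is a correlation matrix, usually $T_{ij}=t((x_i-x_j)/\gamma)$. The matrices $W$ and $T_{\rm b}$ depend on a number $m\in[2,n]$. They are built as follows, independently of the data.

1. Translate the sites into $[0,\ell_0)^d$, where $\ell_0\ge1$ is a power of two. Draw $u$ uniformly from this cube. The *root* is $-u+[0,2\ell_0)^d$, and *dyadic cubes* are obtained from it by repeated bisection.
2. Mark each site independently with probability $1/m$. A dyadic cube is *branching* if at least two of its children contain marked sites. Let $\mathcal T$ consist of the root and all children of branching cubes.
3. Assign each observation to the smallest cube of $\mathcal T$ containing its site. The observations assigned to one cube form a *block*.
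4. Fix an integer $r>\nu+d/2$. A *contrast* of a block is a vector $a\in\mathbb R^n$, supported on that block, with $\sum_{i:k_i=k}a_iq(x_i)=0$ for all $k$ and all polynomials $q$ of degree less than $r$.

The $n'$ rows of $W$ are bases of the contrasts of all blocks. An entry of $T_{\rm b}$ is one if the two contrasts belong to the same block and zero otherwise. Thus $L$ is a sum of restricted likelihood criteria, one for each block.

Let $U$ be the exact score for $\beta$ at $\theta_0$, and let $\mathcal I$ be its covariance matrix. We call $\hat\beta$ *efficient* if
$$\mathcal I^{1/2}(\hat\beta-\beta_0)=\mathcal I^{-1/2}U+o_p(1).$$
Under Conditions 1 and 2, the right-hand side converges to $\mathcal N(0,I)$ and the maximum likelihood estimator is efficient (Lemma 6). An efficient estimator is therefore asymptotically equivalent to maximum likelihood.

## 3 Efficient estimation and the price of sparsity

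Our main result concerns the contrast taper. Let $G_\theta=K_\theta^{-1/2}W\Sigma_\theta W^\top K_\theta^{-1/2}$, which would be the identity if the blocks were independent.

**Theorem 1.** *Assume Condition 1(a,b), and let the sites be arbitrary points of $\mathbb R^d$. There is a random variable $\varepsilon_*$, depending only on the sites and on steps 1–3, such that for all $\theta$,*
$$\|G_\theta\|\le C,\qquad n-n'+\|G_\theta-I\|_F^2\le C\varepsilon_*n,\qquad \mathrm E\,\varepsilon_*\le Cm^{-1/d}\log m. \tag{1}$$
*The block sizes satisfy $\mathrm E\sum_B|B|^3\le Cnm^2$. If Conditions 1 and 2 hold and $m/\Lambda^{21d}\to\infty$, the contrast-taper estimator is efficient. In particular, for bounded $\Lambda$ it is enough that $m\to\infty$.*

Bound (1) has a direct finite-sample meaning. In the model $\Sigma=\sigma^2\Gamma$ with $\Gamma$ known, the unconstrained contrast-taper estimator is unbiased. Given the blocks, its variance is $2\sigma^4\operatorname{tr}(G^2)/n'^2$. For small $\varepsilon_*$ this is $(2\sigma^4/n)(1+O(\varepsilon_*))$, and $2\sigma^4/n$ is the Cramér–Rao bound. The factor $m^{-1/d}$ is the surface-to-volume ratio of a cube of $m$ grid points. Up to a logarithm, the same ratio bounds the loss for every design.

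We now turn to the classical estimators under infill sampling.

**Condition 3.** The sites lie in a fixed bounded set and $n^{-1/d}\le\gamma\le1$. The taper $t$ is a radial correlation function vanishing for $\|x\|\ge1$. Its spectral density satisfies $g(\omega)\asymp\langle\omega\rangle^{-2\tau-d}$ with $\tau>\max(\nu,1)$.

The Wendland taper of order $k\ge1$ has $\tau=k+1/2$ (Wendland, 2005, Theorem 10.35). For the classical estimators we put $m=n\gamma^d$, which is the order of the number of neighbours when the sites are evenly spread. Let $\Omega=n^{1/d}$ and $\mathcal J(q)=\int_{\|\omega\|\le\Omega}q(\omega)\,d\omega$. Define
$$w(\omega)=\min\{1,\gamma^{-2\tau}\|\omega\|^{-2(\tau-\nu)}\},\qquad v(\omega)=\min\{1,(\gamma\|\omega\|)^{-1}\},$$
$$N=\mathcal J(w),\qquad M=\mathcal J(v^2).$$
The number $N$ counts the frequencies at which the taper's own spectrum hides that of the field. The number $M$ measures the distortion caused by the curvature of the taper at the origin.

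**Theorem 2.** *Assume Conditions 1–3. The two-taper estimator is efficient if $\Lambda^{10}N=o(\sqrt n)$. The one-taper estimator is efficient if $\Lambda^{10}(N+M)=o(\sqrt n)$.*

The next theorem shows that these conditions cannot be relaxed, even in the simplest problem.

**Theorem 3.** *Let $\Sigma=\sigma^2\Gamma$, where $\Gamma$ is known and satisfies Condition 1(a,b), and let the sites lie in a fixed bounded set. Let $\hat\sigma_1^2$ and $\hat\sigma_2^2$ be the one-taper and two-taper minimizers over $\sigma^2>0$.*

*(a) Let $T$ be any correlation matrix with at most $mn$ nonzero entries. Then both estimators have variance at least $c\sigma^4/m^2$, and neither is efficient unless $m/\sqrt n\to\infty$.*

*(b) Let $p=1$, let $\Gamma$ be Matérn with smoothness $\nu$, and assume Condition 3. Suppose that every point of a fixed cube is within $Cn^{-1/d}$ of a site. Then*
$$\mathrm E\Big(\frac{\hat\sigma_1^2}{\sigma^2}-1\Big)^2\asymp\frac1n+\frac{(N+M)^2}{n^2},\qquad \mathrm E\Big(\frac{\hat\sigma_2^2}{\sigma^2}-1\Big)^2\asymp\frac1n+\frac{N^2}{n^2}.$$
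*Moreover, $\hat\sigma_1^2$ is efficient if and only if $N+M=o(\sqrt n)$, and $\hat\sigma_2^2$ is efficient if and only if $N=o(\sqrt n)$.*

Part (a) covers adaptive and nonstationary tapers, and also independent blocks of raw data. The contrasts in Theorem 1 are therefore essential. Part (b) shows that the second taper, although it removes the bias, leaves a variance term of order $N^2/n^2$.

**Remark.** Independent measurement errors add the same block-diagonal positive semidefinite matrix to $K_\theta$ and to $W\Sigma_\theta W^\top$. This preserves (1). When $\eta$ is absent, Theorem 1 therefore also applies to noisy data whose covariance matrix satisfies Condition 2.

## 4 Examples and illustrations

### 4.1 The multivariate Matérn model

Consider the model of Gneiting et al. (2010),
$$F_{kl}(\omega)=\phi_{kl}\,(\rho_{kl}^{-2}+\|\omega\|^2)^{-(\nu_k+\nu_l+d)/2}.$$
We assume the lower bound in Condition 1(a) throughout $\Theta$. It holds, for example, when $(\phi_{kl})$ is positive definite and the ranges $\rho_{kl}$ are equal. It also holds near both bivariate models simulated by Furrer et al. (2016), whose squared coherences stay below $1/2$.

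**Proposition 4.** *Let $d\le3$ and $\eta=(\rho_{kl})$, and let the sites lie in a fixed bounded set. Suppose that each component is observed within distance $h$ of every point of a fixed cube. Then Condition 1 holds, and Condition 2 holds for large $n$ in each of the following cases.*

*(a) $\beta=(\phi_{kl})$ and $h\le Cn^{-1/d}$. Here $\Lambda$ is bounded.*

*(b) $\beta=((\phi_{kl}),(\nu_k))$, $h\le n^{-1/d}(\log n)^C$, and the sites of each component are at least $n^{-C}$ apart. Here $\Lambda$ is a power of $\log n$.*

*If the ranges are known, the same is true in every dimension.*

Independent uniform sites, with a positive fraction of the observations for each component, satisfy (b) with probability tending to one. All amplitudes, cross-amplitudes and smoothness parameters are then estimated efficiently with blocks of polylogarithmic size.

### 4.2 The number of neighbours

Put $x=n^{2\nu/d}m^{-2\tau/d}$. Integration gives $N\asymp n$ when $x\ge1$. When $x\le1$, the ratio $N/n$ has order
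$$x^{d/(2(\tau-\nu))},\qquad x\log(e/x),\qquad x,$$
according as $2(\tau-\nu)$ is larger than, equal to or smaller than $d$. The ratio $M/n$ has order $1/m$ for $d=1$, order $\log(em)/m$ for $d=2$, and order $m^{-2/d}$ for $d\ge3$.

In the setting of Theorem 3(b), both classical estimators are thus consistent in mean square exactly when $m\gg n^{\nu/\tau}$. For efficiency, let
$$e_*=\max\Big\{\frac{\tau+\nu}{2\tau},\ \frac{4\nu+d}{4\tau}\Big\}>\frac12 .$$
If $2(\tau-\nu)\ne d$, the requirements are as follows.

| Estimator | Efficiency |
|---|---|
| one-taper | if and only if $m\gg n^{\max(e_*,\,d/4)}$ |
| two-taper | if and only if $m\gg n^{e_*}$ |
| contrast taper | whenever $m\to\infty$ |

If $2(\tau-\nu)=d$, the term $n^{e_*}$ is multiplied by $(\log n)^{d/(2\tau)}$.

In dimensions one and two, the second taper does not change the threshold. For an exponential covariance in the plane, the Wendland tapers of orders one and two need $m\gg(n\log n)^{2/3}$ and $m\gg n^{3/5}$ respectively. For $d\ge4$ the one-taper estimator is never efficient under Condition 3, whereas the two-taper estimator can be when $\tau>\nu+d/4$.

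### 4.3 Computational efficiency

The blocks come from a compressed quadtree, which is built once in $O(n\log n)$ operations (Har-Peled, 2011). The matrix $W$ is also computed once. Each evaluation of $L$ then consists of separate dense factorizations, with expected total cost $O(nm^2)$. By Theorem 3(a), an efficient classical taper needs more than $n^{3/2}$ entries merely to store its matrix.

## 5 Discussion and outlook

Classical tapering fails under infill sampling because a sparse matrix with bounded entries cannot represent the large variance of slowly varying components. Contrasts discard these components at a cost of a bounded number of degrees of freedom per block. What remains is nearly uncorrelated across blocks, wherever the sites lie.

Our efficiency results concern parameters whose information is of order $n^{1+o(1)}$. They do not cover infill sampling with a nugget, or Matérn ranges on a fixed domain with $d\ge4$. Prediction is not treated. The powers of $\Lambda$ have not been optimized, and we have not studied the constants numerically.

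## Appendix

Let $E(\omega)$ be the $p\times n$ matrix whose $i$th column is $e^{-\mathrm i\omega\cdot x_i}$ times the $k_i$th unit vector. For a Hermitian matrix function $B$, put $[B]=\int E^*BE\,d\omega$, so that $\Sigma_\theta=[F_\theta]$.

We write $\|\cdot\|_s$ for the Sobolev norm of order $s$, and $\|\cdot\|_{L^2}$ when $s=0$. A vector $a$ defines measures $\mu_k=\sum_{i:k_i=k}a_i\delta_{x_i}$, and Condition 1(a) gives
$$a^*\Sigma_\theta a\asymp\sum_k\|\mu_k\|_{-s_k}^2. \tag{2}$$

All four criteria have the form $K_\theta=\Psi_1(\Sigma_\theta)$ and $S=\Psi_2(zz^\top)$, where $\Psi_1,\Psi_2$ are linear maps preserving positive semidefiniteness. With $\Psi_2^*$ the adjoint map, put
$$A_\theta=\Psi_2^*(K_\theta^{-1}),\qquad P_\theta=\Sigma_\theta^{1/2}A_\theta\Sigma_\theta^{1/2}.$$
For the first three criteria we set $W=I$ and $n'=n$. The subscript $\theta$ is dropped when it is fixed.

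### Proof of the theorems

**Proof of Theorem 1.** The *cell* of $Q\in\mathcal T$ is the set of points whose smallest cube in $\mathcal T$ is $Q$. If $Q$ contains at most one marked site, its cell is $Q$. Otherwise its cell is $Q\setminus Q'$, where $Q'$ is the smallest dyadic cube containing the marked sites of $Q$. Write $\ell$ and $\ell'$ for the sides of $Q$ and $Q'$.

Let $\zeta=m^{-1/d}$. Call a site in this cell *interior* if its distance from the complement of $Q$ is at least $\zeta\ell$, and its distance from $Q'$, when present, is at least $\zeta\ell'$. Let $n_\partial$ be the number of observations at non-interior sites, and set
$$\varepsilon_*=\big(\zeta^{1-d}\log(2/\zeta)\,|\mathcal T|+n_\partial\big)/n .$$
Lemma 10 gives the bounds on $\mathrm E\,\varepsilon_*$ and on the block sizes. Each block imposes boundedly many constraints, so $n-n'\le C|\mathcal T|$. Lemma 8 gives $\|G\|\le C$.

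Let $V$ be the map of Lemma 9. In each block, choose a $\Sigma$-orthonormal basis of the contrasts by first choosing a basis $(a_j)$ of those supported on interior sites and then completing it. Over all blocks, the completion uses at most $n_\partial$ vectors.

The $2p$ real coordinates of $Va(y)$ are linear functionals of $a$. Hence $\sum_j\|Va_j(y)\|^2$ is at most $2p$ times the supremum of $\|Va(y)\|^2$ over unit vectors $a$ in the span of the $a_j$.

A point outside $Q$ at distance $t$ from $Q$ is at least $t+\zeta\ell$ from every interior site. A point of $Q'$ at distance $t$ from its boundary is at least $t+\zeta\ell'$ from every interior site. By Lemma 9, the integral of $\sum_j\|Va_j\|^2$ over the complement of the cell is therefore at most
$$C\int_0^2(t+\zeta)^{-d}dt+C\int_{2\ell}^\infty\ell^dt^{-d-1}dt\le C\zeta^{1-d}\log(2/\zeta).$$

Let $X:\mathbb C^{n'}\to L^2$ have as columns the images under $V$ of all the basis vectors. Let $\tilde X$ have the same columns, each set to zero outside its own cell. We have shown that $\|X-\tilde X\|_F^2\le C\varepsilon_*n$.

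The matrix $X^*X$ is orthogonally similar to $G$, and its diagonal blocks are identity matrices. Since the cells are disjoint, $\tilde X^*\tilde X$ is block diagonal and $\|\tilde X\|\le1$. Consequently
$$\|G-I\|_F\le\|X^*X-\tilde X^*\tilde X\|_F\le(\|X\|+1)\|X-\tilde X\|_F ,$$
which proves (1).

For efficiency we apply Lemma 6 conditionally on the blocks. Hypothesis (H1) follows from (1) and Lemma 5(b). The matrix $P=\Sigma^{1/2}W^\top K^{-1}W\Sigma^{1/2}$ has the same nonzero eigenvalues as $G$, which gives (H2). Hypothesis (H3) is trivial because $\Psi_1=\Psi_2$. By Markov's inequality, we may take $\varepsilon=m^{-20/(21d)}$ with probability tending to one. Then $\varepsilon\Lambda^{20}\to0$. ∎

**Proof of Theorem 2.** Put $g_\gamma(u)=\gamma^dg(\gamma u)$ and $H=F*g_\gamma$, so that $K=[H]$. Let $f=\langle\omega\rangle^{-2\nu_--d}$. This function is integrable and $F\preceq CfI$. Since $w=1$ on $\|\omega\|\le1/\gamma$, we have $N\ge c\gamma^{-d}=cn/m$.

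*The tapered spectrum.* We have
$$H(\omega)\asymp g_\gamma(\omega)I+\operatorname{diag}\big((\gamma^{-1}+\|\omega\|)^{-2s_k}\big). \tag{3}$$
For the lower bound, restrict $\int g_\gamma(u)F(\omega-u)\,du$ to $\|\omega-u\|\le1$, and then to $\|u\|\le1/\gamma$. For the upper bound, use $g_\gamma\le C\gamma^d$ when $\|\omega\|\le1/\gamma$, and otherwise split the integral at $\|u\|=\|\omega\|/2$.

Thus $H\asymp\gamma^dI$ for $\|\omega\|\le1/\gamma$, and $H\asymp F+g_\gamma I$ elsewhere. Everywhere, $g_\gamma I\preceq CwH$. By (3), Lemma 7 applies to $H$.

For $\|\omega\|\ge1/\gamma$, write
$$H-F=\int_{\|u\|\le\|\omega\|/2}g_\gamma(u)\{F(\omega-u)-F(\omega)\}\,du+\int_{\|u\|>\|\omega\|/2}g_\gamma(u)F(\omega-u)\,du-F\int_{\|u\|>\|\omega\|/2}g_\gamma . \tag{4}$$
The first term lies between $\pm Cv^2F$, by Taylor's formula, the symmetry of $g$ and $\tau>1$. The second lies between $0$ and $Cg_\gamma(\omega)I$. The last integral is at most $Cv^{2\tau}$. Hence
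$$-Cv^2F\preceq H-F\preceq Cv^2F+Cg_\gamma I\qquad(\|\omega\|\ge1/\gamma). \tag{5}$$

*One taper.* By (3) and (5), $\pm(H-F)\preceq C(w+v^2+\gamma^{-d}f)H$ at all frequencies. Lemmas 5(a) and 7 give
$$\|K^{-1/2}\Sigma K^{-1/2}-I\|_1\le C(N+M). \tag{6}$$
So (H1)–(H3) hold with $\varepsilon=C(N+M)^2/n$, and Lemma 6 applies.

*Two tapers.* Since $T_{ij}=\int g_\gamma(u)e^{\mathrm iu\cdot(x_i-x_j)}du$, we have
$$A=K^{-1}\circ T=\int g_\gamma(u)\,[H(\cdot-u)]^{-1}du .$$
Split $g_\gamma=g'+g''$ into its parts on $\|u\|\le\Omega$ and $\|u\|>\Omega$. Split $A=A'+A''$ accordingly. Lemma 5(c) gives $\Sigma A'\Sigma\preceq[F^{1/2}BF^{1/2}]$, where
$$B(\omega)=\int g'(u)F(\omega)^{1/2}H(\omega-u)^{-1}F(\omega)^{1/2}du .$$
We bound this integral in three regions, with $C_0$ a large constant.

- If $\|u\|>\|\omega\|/2$, then (3) gives $H(\omega-u)\succeq cH(u)\succeq c\,g_\gamma(u)w(u)^{-1}I$. The contribution is at most $CNf(\omega)I$.
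- If $\|u\|\le\|\omega\|/2$ and $\|\omega\|\le C_0/\gamma$, then $H(\omega-u)\succeq c\gamma^dI$. The contribution is again at most $CNf(\omega)I$.
- If $\|u\|\le\|\omega\|/2$ and $\|\omega\|>C_0/\gamma$, then (5) and Condition 1(b) give $H(\omega-u)^{-1}\preceq(1+Cv(\omega)^2)(1+C\|u\|/\|\omega\|)F(\omega)^{-1}$. The contribution is at most $(1+Cv(\omega))I$.

Therefore $B\preceq(1+Cv+CNf)I$.

Next, $\operatorname{tr}(A''\Sigma)=\operatorname{tr}(K^{-1}[F*g''])$. We claim that $F*g''\preceq C(w+w_\Omega)H$, where $w_\Omega$ is the value of $w$ at radius $\Omega$. This is clear for $\|\omega\|\le1/\gamma$. Otherwise, split the convolution at $\|u\|=\|\omega\|/2$ and use $\int g''\le C(\gamma\Omega)^{-2\tau}\le Cw_\Omega$. Lemma 7 then gives $\operatorname{tr}(A''\Sigma)\le C(N+nw_\Omega)\le CN$.

Combining these bounds and applying Lemma 7 to $F$, we get $P\preceq I+Y_1+Y_2$ with $Y_1,Y_2\succeq0$ and
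$$\|Y_1\|\le C,\qquad\operatorname{tr}Y_1\le C\mathcal J(v),\qquad\operatorname{tr}Y_2\le CN.$$
Here $Y_1=C\Sigma^{-1/2}[vF]\Sigma^{-1/2}$. Put $Y=Y_1+Y_2$.

By eigenvalue monotonicity, the positive part of $P-I$ has Frobenius norm at most $\|Y\|_F$ and trace at most $\operatorname{tr}Y$. The negative part has the same trace, because $\operatorname{tr}P=\operatorname{tr}(K^{-1}(\Sigma\circ T))=n$. Its eigenvalues are at most one, because $P\succeq0$. Finally, $v\le(\gamma\|\omega\|)^{-1/2}$ gives $M\le\mathcal J(v)\le Cnm^{-1/(2d)}$. Hence
$$\|P-I\|_F^2\le\|Y\|_F^2+\operatorname{tr}Y\le C\big(N^2+nm^{-1/(2d)}\big). \tag{7}$$

By (6) and (7), hypotheses (H1) and (H2) hold with $\varepsilon=C(N^2/n+m^{-1/(2d)})$, and (H3) is trivial. The assumption on $N$ forces $m\ge c\sqrt n$. So $\varepsilon\Lambda^{20}\to0$, and Lemma 6 applies. ∎

**Proof of Theorem 3.** Form $K$, $A$ and $P$ from $\Gamma$. Each estimator equals $z^\top Az/n$, so $\hat\sigma^2/\sigma^2=\xi^\top P\xi/n$ with $\xi$ standard normal. Maximum likelihood corresponds to $P=I$. Put
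$$\mathcal E=\mathrm E\{\xi^\top(P-I)\xi\}^2=(n-\operatorname{tr}P)^2+2\|P-I\|_F^2.$$
Gaussian polynomials of degree two converge to zero in probability if and only if they do so in mean square. Efficiency is therefore equivalent to $\mathcal E=o(n)$. Moreover, for $n\ge8$,
$$n^2\,\mathrm E(\hat\sigma^2/\sigma^2-1)^2=2n+\mathcal E-4(n-\operatorname{tr}P)\asymp n+\mathcal E .$$
Let $\mathbf 1$ be the vector of ones. Lemma 7 at $\omega=0$ gives $\mathbf 1^\top\Gamma^{-1}\mathbf 1\le C$, and so
$$\|P\|\ge c\,\mathbf 1^\top A\mathbf 1. \tag{8}$$

(a) The entries of $K$ and $T$ are bounded. By the Cauchy–Schwarz inequality,
$$\mathbf 1^\top K^{-1}\mathbf 1\ge\frac{n^2}{\mathbf 1^\top K\mathbf 1}\ge\frac{cn}m,\qquad \mathbf 1^\top(K^{-1}\circ T)\mathbf 1=\operatorname{tr}(K^{-1}T)\ge\frac{(\operatorname{tr}T)^2}{\operatorname{tr}(KT)}\ge\frac{cn}m .$$
Thus $\|P\|\ge cn/m$ for both estimators. Both claims follow, since the variance is $2\sigma^4\operatorname{tr}(P^2)/n^2$.

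(b) The upper bounds on $\mathcal E$ follow from (6) and (7). It remains to show that $1+\sqrt{\mathcal E}$ is at least $c(N+M)$ for one taper and at least $cN$ for two.

There are at least $c\gamma^{-d}$ sites with mutual distances at least $\gamma$. The corresponding submatrix of $K$ is diagonal. Its inverse, padded with zeros, is at most $K^{-1}$. So (8) gives, for both estimators,
$$1+\sqrt{\mathcal E}\ge c\gamma^{-d}. \tag{9}$$

Let $\kappa$ be the function of Lemma 7 for $H$. By (3), $H\le C(\langle\omega\rangle^{-2\nu-d}+\gamma^{-2\tau}\langle\omega\rangle^{-2\tau-d})$, and the two sides are comparable for $\|\omega\|\ge1/\gamma$. Lemma 11(b) therefore gives $\kappa\ge c$ on $C_0/\gamma\le\|\omega\|\le c\Omega$, for $C_0$ large. For any radially nonincreasing $q$ with values in $[0,1]$, it follows that
$$\int_{\|\omega\|\ge C_0/\gamma}q\kappa\ge c\mathcal J(q)-C\gamma^{-d}. \tag{10}$$

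For two tapers, $\mathbf 1^\top A\mathbf 1=\int(g_\gamma/H)\kappa$, and $g_\gamma/H\asymp w$ for $\|\omega\|\ge1/\gamma$. The claim follows from (8)–(10).

For one taper, the Laplacian of the Matérn density is at least $c\|\omega\|^{-2}F$ at large frequencies. Since $g$ is radial, the first term in (4) is at least $cv^2F$ for $\|\omega\|\ge C_0/\gamma$. The second is at least $cg_\gamma$. The third is absorbed by the first when $C_0$ is large, because $\tau>1$. Thus $1-F/H\ge c(w+v^2)$ on this set. On its complement, $1-F/H\ge-C\gamma^{-d}f$. By (10),
$$n-\operatorname{tr}P=\int(1-F/H)\kappa\ge c(N+M)-C\gamma^{-d}.$$
Together with (9), this completes the proof. ∎

**Proof of Proposition 4.** Condition 1 follows by differentiating the entries, with $b=2$. The $\theta$-derivatives of $F$ of order at most three lie between $\pm CF$ in case (a), and between $\pm C\log^3(2+\|\omega\|)F$ in case (b).

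In case (b), take a smooth bump function equal to one at the origin and supported in a ball of radius $n^{-C}$ small enough to separate the sites of each component. Its Fourier transform times the identity is at most $n^{C'}F$, so $\Sigma\succeq n^{-C'}I$. Frequencies beyond a sufficiently large power of $n$ contribute less than $n^{-C'}$ to the spectral norm of each derivative. The first part of Condition 2 therefore holds with a number $\Lambda_0$ that is constant in (a) and equals $C\log^3n$ in (b).

For identifiability, take $h$ equal to its stated upper bound. With small constants $c_1,c_2$, put
$$\delta_0=c_1\Lambda_0^{-2},\qquad\zeta=c_2\delta_0/\Lambda_0,\qquad R=\zeta^2/h,\qquad\delta=\|\beta-\beta_0\|.$$
In the Loewner order, $F_\theta$ equals $F^\infty_\beta=(\phi_{kl}\|\omega\|^{-s_k-s_l})$ up to a factor $1+O(\|\omega\|^{-2})$.

Let $t$ be the maximum of $|\log(e^*F^\infty_\beta e/e^*F^\infty_{\beta_0}e)|$ over $e\ne0$ and $\|\omega\|\in\{R,2R\}$. In case (a), $\delta\le Ct$. In case (b), the diagonal entries at the two radii give $|\nu_k-\nu_{0k}|\le Ct$, and then $\|\phi-\phi_0\|\le Ct\log R$. In both cases $t\ge c\delta/\Lambda_0$.

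Apply Lemma 11(a) at a maximizing pair $(e,\omega)$, with $\ell=1/(\zeta R)$. The relative errors are $O(\zeta)$. For $\delta\ge\delta_0$ and $c_2$ small, the minimax principle yields at least $k=c(\zeta R)^d\ge cn\Lambda_0^{-C}$ eigenvalues of $\Sigma_0^{-1}\Sigma_\beta$ with $|\log\lambda_i|\ge c\delta/\Lambda_0$. The constant in this last inequality does not depend on $c_1$.

For $\delta\le\delta_0$ and a unit vector $u$, Taylor's formula gives, in spectral norm,
$$\Sigma_0^{-1/2}\Sigma_{\beta_0+\delta u}\Sigma_0^{-1/2}=I+\delta X_u+O(\Lambda_0\delta^2).$$
Taking $\delta=\delta_0$ with $c_1$ small shows that $X_u$ has $k$ eigenvalues of modulus at least $c/\Lambda_0$. The same expansion then extends the eigenvalue bound to all $\delta<\delta_0$. Hence $\Delta(\Sigma_\beta,\Sigma_0)\ge ck\delta^2/\Lambda_0^2$ for every $\beta$. ∎

### Technical results

**Lemma 5.**

*(a) If $\pm X\preceq Y$ and $\pm X'\preceq Y'$, then $|\operatorname{tr}XX'|\le\operatorname{tr}YY'$, $\|X\|_F\le\|Y\|_F$ and $\|X\|_1\le\operatorname{tr}Y$.*

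*(b) We have $\Delta(B_0,B_k)\le k^2\sum_{j=1}^k\Delta(B_{j-1},B_j)$. For $W$ of full row rank $n'$,*
$$0\le\Delta(A,B)-\Delta(WAW^\top,WBW^\top)\le2(n-n').$$
*Also, $\Delta(A,B)\le C\min(\|X\|_F^2,\|X\|_1)$ with $X=B^{-1/2}AB^{-1/2}-I$.*

*(c) If $B'$ is a positive definite matrix function, then $[B][B']^{-1}[B]\preceq[BB'^{-1}B]$, provided the integrals exist.*

*Proof.* For (a), add the nonnegative traces of $(Y-X)(Y'+X')$ and $(Y+X)(Y'-X')$, and repeat with $-X'$. For the trace norm, use an eigenbasis of $X$.

For (b), write $\Delta=\int_0^12t\,\#\{i:|\log\lambda_i|>t\}\,dt$. By the minimax principle, the count for $(B_0,B_k)$ at $t$ is at most the sum of the consecutive counts at $t/k$. The second claim follows from interlacing. The third follows from the scalar inequality $\min(1,\log^2\lambda)\le C\min(|\lambda-1|^2,|\lambda-1|)$.

For (c), integrate the positive semidefinite block matrix $\begin{pmatrix}B'&B\\B&BB'^{-1}B\end{pmatrix}$ against $E$ and take a Schur complement. ∎

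The next lemma reduces efficiency to three matrix inequalities.

**Lemma 6.** *Assume Conditions 1 and 2. Then $\mathcal I^{-1/2}U\to\mathcal N(0,I)$. Suppose that $\varepsilon\Lambda^{20}\to0$ and that, for all $\theta$,*

*(H1) $\;n-n'+\Delta(W\Sigma_\theta W^\top,K_\theta)\le\varepsilon n$,*

*(H2) $\;\|P_\theta-I\|_F^2\le\varepsilon n$,*

*(H3) $\;\|K_\theta^{-1/2}\Psi_2(\Sigma_\theta)K_\theta^{-1/2}-I\|_1^2\le\varepsilon n$.*

*Then the $\beta$-component of any minimizer of $L$ is efficient.*

*Proof.* Put $\xi=\Sigma_0^{-1/2}z$ and $q(Y)=\xi^\top Y\xi-\operatorname{tr}Y$. Letting $\beta\to\beta_0$ in Condition 2 gives $\mathcal I\succeq nI/(2\Lambda)$. Each unit linear combination of $\mathcal I^{-1/2}U$ has variance one and equals $q(Y)$ with $\|Y\|\le C\Lambda^{3/2}n^{-1/2}\to0$. Lindeberg's theorem gives the normal limit.

*Preliminaries.* Increase $\varepsilon$, if necessary, so that $\varepsilon\ge n^{-c_0}$ for a small $c_0\in(0,1/4)$.

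Suppose that $\eta$ is present, and let $X=\Sigma_\theta^{-1/2}[\langle\cdot\rangle^{-b}F_\theta]\Sigma_\theta^{-1/2}$. Since $b>d/2$, Lemma 7 gives $\|X\|_F\le C$ and $\operatorname{tr}X\le C\sqrt{\varepsilon n}$. Moreover, $\Sigma_\beta\asymp\Sigma_\theta$ and $\pm(\Sigma_\beta-\Sigma_\theta)\preceq C\Sigma_\theta^{1/2}X\Sigma_\theta^{1/2}$. By Lemma 5, hypotheses (H1)–(H3) remain true with $C\varepsilon$ in place of $\varepsilon$ when $\Sigma_\theta$ is replaced by $\Sigma_\beta$, keeping $K_\theta$ and $A_\theta$. For (H3), the additional trace norm is at most
$$C\operatorname{tr}(P_\theta X)\le C\big(\operatorname{tr}X+\|P_\theta-I\|_F\|X\|_F\big).$$
We use the hypotheses in this form from now on.

Positivity of $\Psi_1$ and Condition 2 give $\pm\partial^\alpha K_\theta\preceq\Lambda K_\theta$. Hence
$$K_\theta\preceq e^{C\Lambda\|\theta-\theta'\|}K_{\theta'},\qquad\pm\partial^\alpha K_\theta^{-1}\preceq C\Lambda^{|\alpha|}K_\theta^{-1}.$$
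On the set $\|\beta-\beta_0\|\le1/\Lambda$, with $\eta$ arbitrary, $K_\theta\asymp K_0:=K_{\theta_0}$ and $\Sigma_\beta\asymp\Sigma_0$.

Put $S_\beta=\Psi_2(\Sigma_\beta)$. For symmetric $X$, we have $\operatorname{tr}X(S-S_{\beta_0})=q(Y_X)$, where $Y_X=\Sigma_0^{1/2}\Psi_2^*(X)\Sigma_0^{1/2}$. On the same set, Lemma 5(a), (H2) and (H3) show that $\pm X\preceq K_\theta^{-1}$ implies
$$\|Y_X\|_F\le C\sqrt n,\qquad|\operatorname{tr}X(S_\beta-K_\theta)|\le C\sqrt{\varepsilon n}. \tag{11}$$

The variable $q(Y)$ has subexponential norm at most $C\|Y\|_F$. Suppose that $\|Y(\eta)\|_F\le\delta$, and that $Y$ is Lipschitz in Frobenius norm with constant $\delta'\ge\delta$. Chaining (van der Vaart and Wellner, 1996, Theorem 2.2.4) then gives
$$\mathrm E\sup_\eta|q(Y(\eta))|\le C\delta\log(e\delta'/\delta). \tag{12}$$

*Consistency.* Take a $1/n$-net of $\Theta$ with at most $n^C$ points. To each point $\theta'$ attach $\tilde K=e^{C\Lambda/n}K_{\theta'}$. For $\|\theta-\theta'\|\le1/n$ we have $K_\theta\preceq\tilde K\preceq e^{2C\Lambda/n}K_\theta$, and thus
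$$L(\theta)\ge\log\det\tilde K+\operatorname{tr}(\tilde K^{-1}S)-C\Lambda.$$

The eigenvalues of $R=K_0^{1/2}\tilde K^{-1}K_0^{1/2}$ satisfy $|\log\lambda|\le C\Lambda$. Let $\psi(\lambda)=\min(\lambda-1,2|\log\lambda|)$. Then $\psi(\lambda)\le\lambda-1$ and $\psi(\lambda)-\log\lambda\ge c\min(1,\log^2\lambda)$. With $X=K_0^{-1/2}\psi(R)K_0^{-1/2}$, positivity of $S$ gives
$$L(\theta)-L(\theta_0)\ge c\Delta(\tilde K,K_0)+\operatorname{tr}X(S_{\beta_0}-K_0)+q(Y_X)-C\Lambda .$$

Since $\pm X\preceq C\Lambda K_0^{-1}$, (11) and a union bound make the last three terms $O_p(\Lambda\sqrt n\log n)$ uniformly over the net. At a net point next to the minimizer $\hat\theta$, we therefore have $\Delta(\tilde K,K_0)=O_p(\varepsilon n)$. Apply Lemma 5(b) and (H1) along the chain
$$W\Sigma_{\hat\beta}W^\top,\quad K_{\hat\theta},\quad\tilde K,\quad K_0,\quad W\Sigma_0W^\top.$$
This gives $\Delta(\Sigma_{\hat\beta},\Sigma_0)=O_p(\varepsilon n)$. By Condition 2, $\|\hat\beta-\beta_0\|=O_p(\sqrt{\Lambda\varepsilon})$.

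*The score.* Below, $\partial_i$ denotes $\partial/\partial\beta_i$ at $(\beta_0,\eta)$, and all bounds are uniform in $\eta$. We use the elementary inequality
$$\|\varphi'(0)\|\le\frac2t\sup_{[0,t]}\|\varphi\|+t\sup_{[0,t]}\|\varphi''\|,\qquad t=\varepsilon^{1/4}/\Lambda. \tag{13}$$
As a function of $\beta_i$, the matrix $\Sigma_0^{1/2}(A_\theta-\Sigma_\beta^{-1})\Sigma_0^{1/2}$ has Frobenius norm at most $C\sqrt{\varepsilon n}$, by (H2). Its second derivative is at most $C\Lambda^2\sqrt n$, by (11). So its first derivative $Y_i(\eta)$ satisfies $\|Y_i\|_F\le C\Lambda\varepsilon^{1/4}\sqrt n$. By (11), $Y_i$ is Lipschitz in $\eta$ with constant $C\Lambda^2\sqrt n$. Using (11) and (12),
$$\partial_iL=-2U_i+q(Y_i)+\operatorname{tr}\{\partial_iK^{-1}(S_{\beta_0}-K)\}=-2U_i+O_p(\Lambda^2\varepsilon^{1/5}\sqrt n).$$

*The Hessian.* We have
$$\partial_i\partial_jL=\operatorname{tr}\{\partial_i\partial_jK^{-1}(S-K)\}-\operatorname{tr}(\partial_iK^{-1}\partial_jK).$$
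The first term is $O_p(\Lambda^3\sqrt n)$, by (11) and (12).

For the second term, fix $X=\partial_iK^{-1}$ and apply (13) to $\operatorname{tr}X(S_\beta-K_\theta)$. This function is $O(\Lambda\sqrt{\varepsilon n})$ by (11), and its second derivative is $O(\Lambda^2n)$ by Lemma 5(a). We may therefore replace $\partial_jK$ by $\partial_jS_\beta$ at a cost of $O(\Lambda^2\varepsilon^{1/4}n)$. The bound on $Y_i$ then gives
$$-\operatorname{tr}(\partial_iK^{-1}\partial_jS_\beta)=-\operatorname{tr}(\partial_iA\,\partial_j\Sigma_\beta)=2\mathcal I_{ij}+O(\Lambda^2\varepsilon^{1/4}n).$$

On $\|\beta-\beta_0\|\le1/\Lambda$, the third derivatives of $L$ are at most $C\Lambda^3(n+\operatorname{tr}K_0^{-1}S)=O_p(\Lambda^3n)$. With probability tending to one, $\hat\beta$ is an interior point of this set. Its stationarity equation then reads
$$0=-2U+O_p(\Lambda^2\varepsilon^{1/5}\sqrt n)+\{2\mathcal I+O_p(\Lambda^4\varepsilon^{1/4}n)\}(\hat\beta-\beta_0).$$
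Since $\mathcal I\succeq nI/(2\Lambda)$ and $\varepsilon\Lambda^{20}\to0$, efficiency follows. ∎

The following is a matrix version of a classical bound from the theory of equivalent Gaussian measures (Ibragimov and Rozanov, 1978, Chapter III).

**Lemma 7.** *Let the sites lie in a fixed bounded set. Let $B$ be a positive definite integrable matrix function with $B(\omega)\preceq C\langle u\rangle^CB(\omega+u)$ for all $\omega,u$. Then*
$$\kappa(\omega)=\operatorname{tr}\big(B(\omega)E(\omega)[B]^{-1}E(\omega)^*\big)$$
*satisfies $0\le\kappa\le C$ and $\int\kappa=n$. For bounded scalar $q\ge0$, the matrix $[B]^{-1/2}[qB][B]^{-1/2}$ has trace $\int q\kappa$ and squared Frobenius norm at most $\int q^2\kappa$. If $q$ is radially nonincreasing, then $\int q\kappa\le C\mathcal J(q)$.*

*Proof.* Choose a Schwartz function $\psi$ whose Fourier transform equals one on the bounded set. Then $E(\omega)=\int\psi(u)E(\omega+u)\,du$. By the Cauchy–Schwarz inequality,
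$$\|B(\omega)^{1/2}E(\omega)a\|\le C\int|\psi(u)|\langle u\rangle^C\|B(\omega+u)^{1/2}E(\omega+u)a\|\,du\le C(a^*[B]a)^{1/2}.$$
So $\kappa\le C$. The trace identities follow from the definition of $[\,\cdot\,]$, and the Frobenius bound follows from Lemma 5(c). Finally, the frequencies with $\|\omega\|>\Omega$ contribute to $\int q\kappa$ at most $n$ times the value of $q$ at radius $\Omega$, which is at most $C\mathcal J(q)$. ∎

**Lemma 8.** *Assume Condition 1(a). If $a_B$ is a contrast of block $B$ for each $B$, and $a=\sum_Ba_B$, then $a^\top\Sigma a\le C\sum_Ba_B^\top\Sigma a_B$.*

*Proof.* By (2) it suffices to treat one component, with exponent $s\in(d/2,r)$ and measures $\mu_B$. Given a Schwartz function $u$, we construct functions $u_B$ such that
$$\mu_B(u)=\mu_B(u_B),\qquad\sum_B\|u_B\|_s^2\le C\|u\|_s^2.$$
Duality and the Cauchy–Schwarz inequality then give $\|\sum_B\mu_B\|_{-s}^2\le C\sum_B\|\mu_B\|_{-s}^2$, as required.

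Say that a dyadic cube $I$ of side $2^{-j}$ has level $j$, and let $2I$ and $4I$ be its concentric dilates. For $j\ge1$, let $p_I$ be a best uniform approximation to $u$ on $4I$ by polynomials of degree less than $r$. For $j=0$, let $p_I=0$. Put $o_I=2^{j(s-d/2)}\sup_{4I}|u-p_I|$.

We use two standard estimates from Littlewood–Paley theory. The first is
$$\sum_{j\ge0}\ \sum_{I\text{ of level }j}o_I^2\le C\|u\|_s^2. \tag{14}$$
To see this, let $u_i$ be the piece of $u$ at frequency $2^i$. By the Plancherel–Pólya inequality, its contribution to the $\ell^2$ norm of $(o_I)$ at level $j$ is at most $C2^{is}\|u_i\|_{L^2}$ times a decaying factor. This factor is $2^{-(i-j)(s-d/2)}$ for $i\ge j$. For $i<j$ it is $2^{-(j-i)(r-s)}$, after subtracting Taylor polynomials. Young's inequality for sequences gives (14).

The second estimate concerns functions $\varphi_I$ supported in $2I$ and satisfying $|\partial^\alpha\varphi_I|\le b_I2^{j(|\alpha|-s+d/2)}$ for $|\alpha|\le r$, where $j$ is the level of $I$. It states that
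$$\Big\|\sum_I\varphi_I\Big\|_s^2\le C\sum_Ib_I^2. \tag{15}$$
Indeed, let $b_j$ be the $\ell^2$ norm of the $b_I$ at level $j$. The sum of the $\varphi_I$ at that level has $L^2$ norm at most $C2^{-js}b_j$, and $H^r$ norm at most $C2^{j(r-s)}b_j$. Its piece at frequency $2^i$ therefore has $H^s$ norm at most $Cb_j\min\{2^{(i-j)s},2^{-(i-j)(r-s)}\}$. Young's inequality applies again.

Fix a block $B$ with cube $Q\in\mathcal T$. Let $j_0$ be the level of $Q$ if its side is less than one, and let $j_0=0$ otherwise. For $j\ge j_0$, let $\mathcal D_j$ be the family of cubes of level $j$ that contain a site of $B$. All these cubes lie in $Q$.

No cube is used by two blocks. If one were, the $\mathcal T$-cube of each block would contain a site of the other. Each of the two cubes would then contain the other, by minimality.

Choose smooth functions $\chi_I$, $I\in\mathcal D_j$, supported in $2I$, with $|\partial^\alpha\chi_I|\le C2^{j|\alpha|}$, and summing to one on the union of $\mathcal D_j$. Define
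$$u_B=\sum_{j\ge j_0}\ \sum_{I\in\mathcal D_{j+1}}\ \sum_{J\in\mathcal D_j}\chi_I\chi_J\,(p_I-p_J).$$
At a site of $B$, the sum telescopes to $u-p_Q$ if $j_0\ge1$, and to $u$ if $j_0=0$. Hence $\mu_B(u_B)=\mu_B(u)$.

If $\chi_I\chi_J\ne0$, then $2I\subset4J$, so $|p_I-p_J|\le C2^{-j(s-d/2)}(o_I+o_J)$ on $2I$. Markov's inequality for polynomials bounds the derivatives correspondingly. Each cube occurs in boundedly many nonzero terms. By (15), $\|u_B\|_s^2$ is at most $C$ times the sum of $o_I^2$ over the cubes used by $B$. Summing over $B$ and applying (14) finishes the proof. ∎

**Lemma 9.** *Assume Condition 1(a,b). There is a linear map $V:\mathbb C^n\to L^2(\mathbb R^d;\mathbb C^p)$ with $\|Va\|_{L^2}^2=a^*\Sigma a$ and the following properties.*

*(a) If $a$ is supported on sites at distance at least $\rho$ from $y$, then $\|Va(y)\|^2\le C\rho^{-d}a^*\Sigma a$.*

*(b) If $a$ is a contrast of a block whose cube $Q$ has side $\ell$, and $\rho=\operatorname{dist}(y,Q)\ge2\ell$, then $\|Va(y)\|^2\le C\ell^d\rho^{-2d}a^*\Sigma a$.*

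*Proof.* Let $D=\operatorname{diag}(\langle\omega\rangle^{-s_k})$ and $\Phi=(D^{-1}FD^{-1})^{1/2}D$, so that $\Phi^*\Phi=F$. Let $Va$ be the unitary inverse Fourier transform of $\Phi Ea$. The matrix $D^{-1}FD^{-1}$ is uniformly positive definite. Hence the derivatives of order $\alpha$ of the $k$th column of $\Phi$ are $O(\langle\omega\rangle^{-s_k-|\alpha|})$.

By (2), it suffices to bound $\mu(\varphi(y-\cdot))$, where $\mu=\mu_k$, $s=s_k$, and $\varphi$ is the inverse transform of an entry of that column. Decompose $\varphi=\sum_{j\ge0}\varphi_j$ into dyadic frequency pieces. Integration by parts gives, for every $e>0$,
$$|\partial^\alpha\varphi_j(x)|\le C2^{j(d-s+|\alpha|)}(1+2^j|x|)^{-e}.$$
We claim that
$$|\mu(\varphi_j(y-\cdot))|\le C2^{jd/2}(1+2^j\rho)^{-d-1}\|\mu\|_{-s}. \tag{16}$$
If $2^j\rho\le1$, this follows from $\|\varphi_j\|_s\le C2^{jd/2}$. Otherwise, multiply $\varphi_j(y-\cdot)$ by a smooth cutoff that vanishes within distance $\rho/2$ of $y$ and equals one beyond distance $\rho$. Then interpolate between its $L^2$ and $H^r$ norms. Summing (16) over $j$ gives (a).

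For (b), we show that (16) holds with an additional factor $(2^j\ell)^{d/2}$. This is automatic if $2^j\ell\ge1$. Otherwise, subtract from $\varphi_j(y-\cdot)$ its Taylor polynomial of degree $r-1$ at the centre of $Q$, and multiply by a cutoff that equals one on $Q$ and is supported in $2Q$. Neither step changes the value of $\mu$. The resulting $H^s$ norm is at most
$$C2^{jd/2}(2^j\ell)^{d/2+r-s}(1+2^j\rho)^{-d-1},$$
and $r>s$. Finally, $\ell^{d/2}\sum_j2^{jd}(1+2^j\rho)^{-d-1}\le C\ell^{d/2}\rho^{-d}$. ∎

**Lemma 10.** *For every set of sites and every $\zeta\in(0,1)$,*
$$\mathrm E|\mathcal T|\le Cn/m,\qquad\mathrm E\,n_\partial\le n/m+Cn\zeta\log(2/\zeta),\qquad\mathrm E\sum_B|B|^3\le Cnm^2.$$

*Proof.* There are at most as many branching cubes as marked sites, which gives the first bound.

For the third bound, list the sites in a depth-first order of the dyadic tree. This order does not depend on the marks, and the sites in any dyadic cube are consecutive. A cell therefore contains at most one marked site, and its other sites form at most two strings of consecutive unmarked sites. The length of the maximal unmarked string through a given site has second moment $O(m^2)$. Summing over the sites gives the bound.

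For the second bound, condition on the marks and fix an unmarked site $x$. Let $I_\ell$ be the dyadic cube of side $\ell$ containing $x$. Say that $x$ is *padded* at scale $\ell$ if $I_\ell$ contains the closed ball of radius $\zeta\ell$ around $x$. At each scale, including that of the root, padding fails with probability at most $C\zeta$. For scales larger than the root, take $I_\ell$ to be the root and impose no requirement. If there are no marks, padding at the root suffices.

Otherwise, let $y$ be a nearest marked site, at distance $\rho$. Let $y'$ be a nearest marked site among those farther than $2\rho/\zeta$, if there is one, and let $\rho'$ be its distance. These choices do not depend on the random shift. With probability at least $1-C\zeta\log(2/\zeta)$, the site $x$ is padded at the root and at all dyadic scales in
$$[\rho/2,\,4\rho/\zeta^2]\cup[\rho'/2,\,2\rho'/\zeta].$$
We show that $x$ is interior on this event.

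Choose dyadic scales $\ell_1\in[\rho/\zeta,2\rho/\zeta)$ and $\ell_2\in[2\rho/\zeta^2,4\rho/\zeta^2)$. Then $I_{\ell_1}$ contains $y$ but not $y'$. The cube $I_{\ell_2}$ contains all marked sites within $2\rho/\zeta$ of $x$.

Let $Q$, of side $\ell$, be the smallest cube of $\mathcal T$ containing $x$. We may suppose that it is not the root. Its parent is the smallest branching cube containing $x$, so $2\ell\ge\rho$. If $\ell\le4\rho/\zeta^2$, then $x$ is padded at scale $\ell$.

If $\ell>4\rho/\zeta^2$, then $Q\supset I_{\ell_2}$. The parent of $Q$ contains a marked site outside $Q$, so $y'$ exists and $2\ell\ge\rho'$. The smallest dyadic cube containing $x$ and $y'$ separates $y'$ from $I_{\ell_1}$, and is therefore branching. By padding, its side is less than $2\rho'/\zeta$. Hence $\ell<2\rho'/\zeta$, and $x$ is again padded at scale $\ell$.

Finally, suppose that $x$ is within $\zeta\ell'$ of the removed cube $Q'$. Since $Q'$ contains a marked site, $\ell'\ge\rho/2$. Since $I_{\ell'}\subset Q\setminus Q'$ contains none, $\ell'<\ell_1$. So $x$ is padded at scale $\ell'$, which is a contradiction. ∎

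**Lemma 11.** *Assume Condition 1(a,b). Suppose that each component is observed within distance $h$ of every point of a fixed cube $Q_0$. Let $C\le R=\|\omega_0\|\le c/h$.*

*(a) Let $C/R\le\ell\le c$ and $e\in\mathbb C^p\setminus\{0\}$. There is a subspace of $\mathbb C^n$ of dimension at least $c\ell^{-d}$, with a norm $\|\cdot\|_\diamond$, on which, for all $\theta$,*
$$a^*\Sigma_\theta a=\big\{1+O\big((\ell R)^{-1}+(Rh)^{d/2}\big)\big\}\,e^*F_\theta(\omega_0)e\ \|a\|_\diamond^2 .$$

*(b) If $p=1$, there is a vector $a$ with $|E(\omega_0)a|\ge c$ and $a^*[\langle\cdot\rangle^{-2s}]a\le CR^{-2s}$ for all $s$ in any prescribed compact subset of $(d/2,\infty)$.*

*Proof.* Divide $Q_0$ into cubes whose side is a large multiple of $h$. In each cube, choose sites of component $k$ within $h$ of a fixed, rescaled configuration that is unisolvent for polynomials of a fixed high degree. The resulting piecewise Lagrange interpolation $\Pi_k$ is uniformly bounded in the supremum norm.

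The Bramble–Hilbert lemma for fractional orders (Dupont and Scott, 1980) gives $\|u-\Pi_ku\|_{L^2(Q_0)}\le Ch^s\|u\|_s$. By interpolation between two extreme exponents, the constant is uniform in $s$. For $\varphi$ supported in $Q_0$, define a measure on the sites by $\mu_k(u)=\int\varphi\,\Pi_ku$. Then
$$\|\mu_k-\varphi\|_{-s}\le Ch^s\|\varphi\|_{L^2},\qquad|\hat\mu_k(\omega)-\hat\varphi(\omega)|\le Ch\|\omega\|\,\|\varphi\|_{L^1}. \tag{17}$$

Place $c\ell^{-d}$ disjoint translates of a smooth bump of width $\ell$ in $Q_0$, and let $\psi$ be a linear combination of them. Fix an integer $j$ such that $2j$ exceeds all the Sobolev exponents involved. Put $\varphi=R^{-2j}(-\nabla^2)^j(e^{\mathrm i\omega_0\cdot x}\psi)$, where $\nabla^2$ is the Laplacian. Then
$$\hat\varphi(\omega)=(\|\omega\|/R)^{2j}\hat\psi(\omega-\omega_0),\qquad\|\varphi\|_{L^2}\le C\|\psi\|_{L^2}.$$
With $t=\|\omega-\omega_0\|/R$, Condition 1 gives
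$$\left|\Big(\frac{\|\omega\|}R\Big)^{4j}\frac{e^*F_\theta(\omega)e}{e^*F_\theta(\omega_0)e}-1\right|\le C(t+t^{4j}).$$
Because the bumps are disjoint, $\int\|\omega\|^{2i}|\hat\psi|^2\le C\ell^{-2i}\int|\hat\psi|^2$ for $i=1$ and $i=2j$. Consequently
$$\int|\hat\varphi|^2\,e^*F_\theta e\,d\omega=\{1+O((\ell R)^{-1})\}\,e^*F_\theta(\omega_0)e\int|\hat\psi|^2 .$$

Let $a$ correspond to the measures $e_k\mu_k$. By (17), the squared distance in $L^2(F_\theta)$ between $Ea$ and $e\hat\varphi$ is at most
$$C\sum_k|e_k|^2h^{2s_k}\int|\hat\psi|^2\le C(Rh)^d\,e^*F_\theta(\omega_0)e\int|\hat\psi|^2.$$
This proves (a) with $\|a\|_\diamond=\|\hat\psi\|_{L^2}$. It also shows that the map $\psi\mapsto a$ is injective.

For (b), use a single nonnegative bump of fixed width. The same computation with the weight $\langle\omega\rangle^{-2s}$ gives the upper bound. The second inequality in (17) gives $|E(\omega_0)a|\ge\int\psi-ChR\ge c$. ∎
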